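# The crossing spectrum is not monotone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n$ denote the $n$-crossing number. Adams asked whether $c_{n+1}\le c_n$ always holds. We show that it does not. The difference $c_{n+1}-c_n$ is unbounded above on knots for every even $n\ge4$, and on links for every odd $n\ge 9$. For a single torus knot, the sequence $c_3,c_4,c_5,\dots$ can fall and rise alternately any prescribed number of times. Monotonicity does hold up to a universal factor: $c_m\le 6c_n$ whenever $m\ge n$, and $6$ cannot be replaced by a number less than $2$.

## 1. Introduction

An *$n$-crossing* is a point of a link projection at which $n$ strands cross, pairwise transversely and at distinct heights. We call $n$ its *multiplicity*. An *$n$-diagram* is a diagram in which all crossings have multiplicity $n$. Every link $L$ has an $n$-diagram for every $n\ge2$ [1], and $c_n(L)$ is the least number of crossings in one. The sequence $c_2(L),c_3(L),\dots$ is the *crossing spectrum* of $L$.

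**Question (Adams [2]).** Is $c_n\ge c_{n+1}$ for all $n\ge2$?

The question was studied in [3]. Guha [7] records the affirmative answer as a conjecture for all links and all $n$.

### Previous results

The known comparisons all point towards monotonicity.

- Adams proved $c_{n+2}\le c_n$, and $c_3<c_2$ for nontrivial knots [1]. The inequality $c_4<c_2$ was first proved by Landry [2].
- Adams, Capovilla-Searle, Freeman, Irvine, Petti, Vitek, Weber and Zhang proved $c_{2n}\le c_n$ [3]. Tian compared $c_{2n-1}$ with $c_n$ for even $n$ [11].
- Adams, Hoste and Palmer proved $c_5<c_3$ for nontrivial nonsplit links other than the Hopf link [4].
- Hagedorn proved $c_9\le c_3-2$ for all knots except the unknot, the trefoil and the figure-eight knot [8].

To my knowledge, no link with $c_{n+1}>c_n$ was known for any $n$. Nor was a bound $c_{n+1}\le Cc_n$ known with $C$ independent of $n$.

### New results

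Write $\Delta_r$ for the positive half twist on the first $r$ strands of a braid.

**Theorem A.** Let $n\ge4$ be even and $j\ge1$ odd, with $(n,j)\ne(4,1)$. The closure $K_{n,j}$ of the $n$-braid $\Delta_n^{\,j}\Delta_{n-2}$ is a knot, and
$$c_n(K_{n,j})=j+1,\qquad c_m(K_{n,j})\ge\frac{2n(n-1)(j-1)+4(n-2)^2}{(m-1)^2}\quad\text{for all odd }m\ge3 .$$
In particular, $c_{n+1}(K_{n,j})-c_n(K_{n,j})\ge (j-3)/2$. More generally, $c_m-c_n$ is unbounded above on knots whenever $m$ is odd and $(m-1)^2<2n(n-1)$.

For example, $c_4(K_{4,5})=6$ and $c_5(K_{4,5})\ge7$.

**Theorem B.** Let $N\ge2$ and $p=2\cdot N!$. The spectrum of the torus knot $T(p,p^2+1)$ satisfies
$$c_3>c_4<c_5>c_6<\dots>c_{2N}<c_{2N+1}.$$

**Theorem C.** For every odd $n\ge9$ there is a nonsplit link $L_n$ with $c_n(L_n)=10$ and $c_{n+1}(L_n)\ge11$. The split union $sL_n$ of $s\ge 1$ copies satisfies
$$c_n(sL_n)=10s,\qquad c_{n+1}(sL_n)\ge 10s+\frac{s}{21(n+1)^2}.$$

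**Theorem D.** For every link $L$ and all $m\ge n\ge2$, we have $c_m(L)\le6\,c_n(L)$. The constant cannot be less than $2$, even for knots and $m=n+1$.

These theorems answer Adams's question negatively. They do not decide the individual inequality $c_{n+1}\le c_n$ for $n=3,5,7$, or its restriction to knots for larger odd $n$.

### Method

We use two ideas of Adams, Hoste and Palmer [4].

The first is that a checkerboard colouring orients any diagram whose multiplicities are all odd. A knot has only one orientation up to reversal, so its strands must alternate in direction around every odd crossing. This is the source of the genus bounds of Jabłonowski [9] and Guha [7]. Even crossings have no such constraint and can carry a whole half twist, as Adams observed for $n=4$ [2]. Playing these facts against each other gives Theorems A and B. Theorem C needs a different argument, based on a parity constraint that holds in even diagrams.

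The second idea is that an orientation marks an even number of corners in each face, so that the marked corners can be joined into closed curves through the crossings. This is used for Theorem D.

## 2. Preliminaries

A *shadow* is a diagram without height information. In a braid shadow, $[a,b]$ denotes a single crossing of the strands in positions $a,\dots,b$. It reverses their order.

A crossing of multiplicity $d$ can be changed locally into one of multiplicity $d+2$, by letting one strand double back through it twice [1; 4, §6]. This gives $c_{n+2}\le c_n$.

We also use *level position*, which Nishida [10] credits to Vitek.

**Lemma 1.** Suppose each strand of a braid lies in its own horizontal plane. Then the braid is isotopic, rel endpoints, to one with any prescribed braid shadow that has the same permutation.

*Proof.* Move each strand within its own plane until it lies over the prescribed arc. Distinct strands never meet. ∎

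In particular, an $n$-crossing can be replaced by any braid shadow that reverses the order of $n$ strands. Also, $\Delta_n^{\pm1}$ is a single $n$-crossing with monotone heights.

We need the following genus bound. A short proof is included to show where parity enters.

**Lemma 2** (Jabłonowski [9] for $k=1$; Guha [7] in general). Every knot $K$ satisfies $2g(K)\le k^2c_{2k+1}(K)$ for all $k\ge1$.

*Proof.* Let $m\ge3$ be odd. The word $[1,3][2,4]\cdots[m-2,m]$ carries the first two strands past the others, exchanging the two an odd number of times. Following it by a reversal of the first $m-2$ positions therefore reverses all $m$ strands. By Lemma 1 and induction, a $(2k+1)$-crossing can be replaced by $(2k-1)+(2k-3)+\dots+1=k^2$ triple crossings. It remains to show that a knot with a $3$-diagram of $t\ge1$ crossings has $2g\le t$.

By Euler's formula the diagram has $2t+2$ faces. Colour them in checkerboard fashion so that at least $t+1$ are black. Direct each edge so that black is on its left. Opposite corners of a triple crossing have opposite colours, so these directions define an orientation of the knot. This is the natural orientation of [4].

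Perturb each triple crossing into three double crossings, choosing the perturbation whose small triangle is black. Each black corner has one incoming and one outgoing edge. The Seifert circles are thus the boundaries of the black faces, of which there are now at least $2t+1$. Hence $2g\le 3t-(2t+1)+1=t$. ∎

Finally, if a knot is the closure of a positive braid with $p$ strands and $\ell$ double crossings, then Seifert's algorithm gives a surface of minimal genus [5]. Thus
$$2g=\ell-p+1. \tag{1}$$

## 3. From even to odd multiplicity

### Proof of Theorem A

Since $j$ is odd, the permutation of $\Delta_n^{\,j}\Delta_{n-2}$ is
$$1\mapsto n,\qquad 2\mapsto n-1,\qquad i\mapsto i-2\quad(i\ge3).$$
Since $n$ is even, this is the single cycle
$$1\mapsto n\mapsto n-2\mapsto\dots\mapsto2\mapsto n-1\mapsto\dots\mapsto3\mapsto1 .$$
So $K=K_{n,j}$ is a knot. By (1),
$$2g(K)=j\binom n2+\binom{n-2}2-n+1=(j-1)\binom n2+(n-2)^2. \tag{2}$$
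Lemma 2 with $k=(m-1)/2$ gives the stated lower bound for $c_m(K)$.

Each factor $\Delta_n$ is one $n$-crossing. The factor $\Delta_{n-2}$ is one $(n-2)$-crossing, which can be enlarged to an $n$-crossing. Hence $c_n(K)\le j+1$.

To prove equality, suppose $c_n(K)\le j$. Then $K$ has a classical diagram with at most $j\binom n2$ crossings. If this diagram has $r$ Seifert circles, then $2g(K)\le j\binom n2-r+1$. By (2),
$$r\le n-\binom{n-2}{2}.$$
For $n\ge6$ the right side is at most $0$, which is impossible. For $n=4$ we get $r\le3$. The braid index is at most the number of Seifert circles of any diagram [12]. But here $j\ge3$, and the closure of a positive $4$-braid containing a full twist has braid index $4$ [6]. This contradiction shows that $c_n(K)=j+1$.

Taking $m=n+1$ gives
$$c_{n+1}(K)\ge\frac{2(n-1)}n\,(j-1)+\frac{4(n-2)^2}{n^2}\ge\frac32(j-1)+1, \tag{3}$$
so $c_{n+1}(K)-c_n(K)\ge(j-3)/2$. Finally, if $(m-1)^2<2n(n-1)$, the lower bound for $c_m(K)$ is a linear function of $j$ with slope greater than $1$. ∎

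### Proof of Theorem B

**Lemma 3.** Let $p=kw$ with $k,w\ge2$. The full twist $\Delta_p^2$ has a braid diagram consisting of $k(k-1)$ crossings of multiplicity $2w$.

*Proof.* Divide the strands into $k$ consecutive bundles of $w$ strands. The braid $\Delta_p^2$ is obtained from $\Delta_k^2$ by replacing each strand with a flat bundle and inserting one positive full twist in each bundle.

The standard diagram of $\Delta_k^2$ has $k(k-1)$ crossings, and each strand meets $2k-2$ of them. Write the full twist in each bundle as $k$ positive and $k-2$ negative half twists. Slide one of these $2k-2$ half twists along the bundle to each of its crossings.

At each crossing, one half-twisted bundle now passes over another. Each bundle can be put in level position there, one entirely above the other. The permutation reverses all $2w$ strands. By Lemma 1 this piece is a single $2w$-crossing. ∎

Let $p=2\cdot N!$ and $K=T(p,p^2+1)$. This knot is the closure of $(\Delta_p^2)^p\sigma_1\cdots\sigma_{p-1}$, and (1) gives $2g(K)=p^2(p-1)$.

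Fix $2\le w\le N$ and put $k=p/w$, an integer that is at least $2$. Apply Lemma 3 to each full twist, and enlarge the remaining $p-1$ double crossings to multiplicity $2w$. This gives
$$c_{2w}(K)\le pk(k-1)+p-1 .$$
By Lemma 2,
$$c_{2w+1}(K)\ge\frac{p^2(p-1)}{w^2}=pk(k-1)+pk\Bigl(1-\frac1w\Bigr)\ge pk(k-1)+p .$$
Hence $c_{2w}(K)<c_{2w+1}(K)\le c_{2w-1}(K)$ for every $2\le w\le N$. ∎

## 4. From odd to even multiplicity

We construct an $n$-diagram whose linking numbers determine which components meet at each crossing. An $(n+1)$-diagram with the same number of crossings must have the same incidences, plus one additional strand at each crossing. A parity argument shows that the additional strands cannot be placed.

### 4.1 Counting strands

Consider an $m$-diagram of a link. For a component $X$ and a crossing $y$, let $p_X(y)$ be the number of strands of $X$ at $y$. Put
$$|p_X|=\sum_yp_X(y),\qquad p_X\cdot p_Y=\sum_yp_X(y)p_Y(y),\qquad \lambda(X)=\sum_{Y\ne X}2\,|\mathrm{lk}(X,Y)|.$$
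The number $\lambda(X)$ does not depend on the diagram or on orientations.

**Lemma 4.**

1. For $X\ne Y$, the number $p_X\cdot p_Y$ is even and is at least $2|\mathrm{lk}(X,Y)|$.
2. $\lambda(X)\le(m-1)|p_X|$.
3. If $m$ is even, then $|p_X|$ is even.

*Proof.* After a small perturbation to a classical diagram, $X$ and $Y$ cross exactly $p_X\cdot p_Y$ times. The signs of these crossings sum to $2\,\mathrm{lk}(X,Y)$, which proves part 1. Next,
$$\sum_{Y\ne X}p_X\cdot p_Y=\sum_yp_X(y)\bigl(m-p_X(y)\bigr). \tag{4}$$
The left side is even and at least $\lambda(X)$. The right side is at most $(m-1)|p_X|$. For even $m$ it is congruent to $|p_X|$ modulo $2$. ∎

### 4.2 The link $L_n$

Start with the $10$-strand braid shadow whose crossings are listed in order below. Strands are named by their initial positions.

| Crossing | Strands meeting there | Order afterwards |
|---|---|---|
| $[2,6]$ | 2, 3, 4, 5, 6 | 1 6 5 4 3 2 7 8 9 10 |
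| $[1,5]$ | 1, 3, 4, 5, 6 | 3 4 5 6 1 2 7 8 9 10 |
| $[2,6]$ | 1, 2, 4, 5, 6 | 3 2 1 6 5 4 7 8 9 10 |
| $[1,3]$ | 1, 2, 3 | 1 2 3 6 5 4 7 8 9 10 |
| $[5,9]$ | 4, 5, 7, 8, 9 | 1 2 3 6 9 8 7 4 5 10 |
| $[6,10]$ | 4, 5, 7, 8, 10 | 1 2 3 6 9 10 5 4 7 8 |
| $[5,9]$ | 4, 5, 7, 9, 10 | 1 2 3 6 7 4 5 10 9 8 |
| $[8,10]$ | 8, 9, 10 | 1 2 3 6 7 4 5 8 9 10 |
| $[4,6]$ | 4, 6, 7 | 1 2 3 4 7 6 5 8 9 10 |
| $[5,7]$ | 5, 6, 7 | 1 2 3 4 5 6 7 8 9 10 |

The closure consists of ten curves, which we call *core curves*. Each passes through each crossing at most once. Let $w_X$ be the number of crossings on the core curve $X$. For $X=1,\dots,10$ these numbers are
$$3,\ 3,\ 3,\ 7,\ 7,\ 5,\ 5,\ 3,\ 3,\ 3.$$
We will use three facts:

- there are ten core curves and ten crossings;
- every $w_X$ is odd, and the largest is $7$;
- each crossing lies on three or five core curves.

Fix an odd $n\ge9$. At a crossing $x$ of multiplicity $d\in\{3,5\}$, we add $t=(n-d)/2\ge2$ small nested figure-eight curves, called the *rings at $x$*.

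To draw them, take local coordinates in the projection plane centred at $x$, in which the core strands are straight with direction angles in $(\pi/4,3\pi/4)$. Choose angles $\pi/4>\theta_1>\dots>\theta_t>0$ and small radii $\rho_1>\dots>\rho_t>0$. The $i$th ring consists of the two diameters at angles $\pm\theta_i$ of the circle of radius $\rho_i$, joined by the two short arcs of that circle. No new crossing points arise, and $x$ now has multiplicity $n$.

Orient the $i$th ring so that its two strands at $x$ have direction angles $\theta_i$ and $\pi-\theta_i$. All $n$ strands at $x$ then have direction angles in $(0,\pi)$. Give them heights that decrease as this angle increases. Any two of them then cross positively.

Doing this at all ten crossings produces an $n$-diagram of a link $L_n$. Let $D$ be the disjoint union of $s$ copies of this diagram. Write $a_X$ for the vector $p_X$ of the diagram $D$. Since all pairs of strands cross positively,
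$$2\,\mathrm{lk}(X,Y)=a_X\cdot a_Y\qquad(X\ne Y).$$
In particular, two rings at the same crossing have linking number $2$. A ring at $x$ has linking number $1$ with each core curve through $x$. Within one copy, the graph of nonzero linking numbers is connected, so $L_n$ is nonsplit. By (4),
$$\lambda(X)=(n-1)w_X\ \text{ for a core curve }X,\qquad\lambda(R)=2(n-2)\ \text{ for a ring }R. \tag{5}$$

### 4.3 Proof of Theorem C

In any $n$-diagram of $sL_n$, Lemma 4(2) and (5) give $|p_X|\ge w_X$ for each core curve and $|p_R|\ge2$ for each ring. Every component therefore has at least as many strands at crossings as it has in $D$. Hence $c_n(sL_n)=10s$.

Now put $m=n+1$. Let $E$ be an $m$-diagram of $sL_n$ with $10s+e$ crossings, and let $p_X$ refer to $E$ from here on. Throughout, "strand" means a strand at a crossing.

**Step 1: each core curve needs an additional strand.** For a core curve $X$, we have $w_X\le7<n$. Lemma 4(2) gives
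$$|p_X|\ge\frac{n-1}{n}\,w_X>w_X-1 .$$
Since $|p_X|$ is even and $w_X$ is odd, it follows that $|p_X|\ge w_X+1$. For a ring $R$, the number $|p_R|$ is positive and even, so $|p_R|\ge2$.

Thus each copy of $L_n$ uses at least $10n+10=10m$ strands of $E$. Call a copy *tight* if it uses exactly $10m$. In a tight copy, $|p_X|=w_X+1$ for every core curve and $|p_R|=2$ for every ring.

The diagram $E$ has $m(10s+e)$ strands in total. So $e\ge0$, and the number $b$ of non-tight copies satisfies
$$b\le me. \tag{6}$$

**Step 2: tight copies retain their crossings.** Let $x$ be a crossing of $D$ belonging to a tight copy, and let $R,R'$ be distinct rings at $x$. Then $|p_R|=|p_{R'}|=2$ and $p_R\cdot p_{R'}\ge4$. This forces all four strands to lie at one crossing of $E$. There are at least two rings at $x$, so all the rings at $x$ pass twice through a single crossing $\varphi(x)$ of $E$, and through no other crossing.

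Each core curve through $x$ links these rings, so it also passes through $\varphi(x)$. This accounts for $n$ of the $n+1$ strands at $\varphi(x)$. There is no room there for the rings at another crossing. Hence $\varphi$ is injective on the set of all crossings of tight copies.

Identify $x$ with $\varphi(x)$, and call these crossings of $E$ *old*. For a component $X$ of a tight copy, regard $a_X$ as a vector on the crossings of $E$, extended by zero. We have shown that $p_X\ge a_X$ entrywise. Comparing totals gives $p_R=a_R$ for each ring, and
$$p_X=a_X+\delta_{z(X)}$$
for each core curve. Here $z(X)$ is some crossing of $E$, and $\delta_z$ is the indicator vector of $z$.

Each old crossing $x$ has exactly one strand beyond the $n$ already accounted for. So either it contains a strand of a non-tight copy, or $x=z(Y)$ for exactly one core curve $Y$ of a tight copy.

**Step 3: the parity obstruction.** Let $X,Y$ be core curves of tight copies with $z(X)\ne z(Y)$. Then
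$$p_X\cdot p_Y=a_X\cdot a_Y+a_X(z(Y))+a_Y(z(X)).$$
Both dot products are even by Lemma 4(1). Each of the last two terms is $0$ or $1$. Therefore
$$a_X(z(Y))=a_Y(z(X)). \tag{7}$$

In each tight copy choose a core curve $C$ with $w_C=7$. We claim that at least one of the following holds:

- (i) the crossing $z(C)$ is not old;
- (ii) one of the seven crossings $x$ with $a_C(x)=1$ contains a strand of a non-tight copy.

Suppose neither holds. By Step 2, each of the seven crossings $x$ equals $z(Y_x)$ for a unique core curve $Y_x$ of a tight copy. These seven curves are distinct.

If $x=z(C)$, then $Y_x=C$, and so $a_{Y_x}(z(C))=1$. If $x\ne z(C)$, then (7) gives $a_{Y_x}(z(C))=a_C(x)=1$. Thus seven distinct core curves pass through the old crossing $z(C)$ in the diagram $D$. But no crossing of $D$ lies on more than five core curves. This proves the claim.

**Step 4: counting.** Exactly $10b+e$ crossings of $E$ are not old, and they carry $m(10b+e)$ strands. So (i) holds for at most $m(10b+e)$ tight copies.

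The non-tight copies use $m(10s+e)-10m(s-b)=m(10b+e)$ strands. Distinct tight copies have disjoint sets of old crossings. So (ii) also holds for at most $m(10b+e)$ tight copies.

Together with (6), this gives
$$s\le b+2m(10b+e)\le(20m^2+3m)\,e\le21m^2e .$$
This is the asserted bound. For $s=1$ it gives $e\ge1$. ∎

## 5. Monotonicity up to a factor of six

We need a version of the comparisons in [3] and [11] for diagrams whose crossings have different multiplicities. The even case below follows the doubling idea of [3]. The odd case uses the orientation-induced even state of [4, §3] and the crossing circles of [1, 4].

**Lemma 5.** Suppose $L$ has a diagram $D$ with $v$ crossings, each of multiplicity at most $h$. Then $c_m(L)\le v$ for every $m\ge2h-1$.

*Proof.* Multiplicities can be raised by $2$. It therefore suffices to construct two diagrams of $L$ with $v$ crossings each: one with all multiplicities even and at most $2h$, and one with all multiplicities odd and at most $2h-1$.

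*Even multiplicities.* Take a component that meets a crossing. Delete a short subarc from one of its edges, leaving an arc $\alpha$. Draw a companion arc $\alpha'$ alongside $\alpha$. At each passage of $\alpha$ through a crossing, let $\alpha'$ pass through the crossing point at a small angle to $\alpha$, changing sides there. Join each end of $\alpha'$ to the neighbouring end of $\alpha$. No new crossing points appear.

Lift $\alpha'$ above the whole link with monotone height, and attach it to $\alpha$ by two nearly vertical segments. It is then an unknotted overpass. It can be shrunk in the half-space above the link and lowered onto the deleted subarc, so the link type is unchanged.

Do this for each component in turn. Every multiplicity is doubled.

*Odd multiplicities.* Orient $L$. Mark a corner of $D$ if its two edges are both incoming or both outgoing. A corner is marked exactly when the opposite corner is marked.

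Going halfway round a crossing leads from an incoming edge to an outgoing edge. So the number $u$ of unmarked pairs of opposite corners at that crossing is odd. Draw a new short strand through each marked pair. A crossing of multiplicity $d$ then has multiplicity $2d-u$, which is odd and at most $2h-1$.

Along a boundary circuit of a face, the marked corners are exactly those at which the direction of the edges reverses. Their number is therefore even. Join the ends of the new strands in consecutive pairs, by disjoint arcs running near that circuit. We obtain closed curves that have multiple points, and meet $D$ or one another, only at the crossings of $D$.

Number these curves $U_1,\dots,U_r$ so that each $U_i$ shares a corner of the enlarged shadow with $D$ or with an earlier curve. This is possible because each new curve passes through a crossing, and every crossing contains strands of $D$. Choose one such corner for each $i$. The chosen corners are distinct, since $U_i$ is the later of the two curves bounding the $i$th.

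Place $L$ below height $0$. Lift $U_i$ to an unknot strictly between heights $i-1$ and $i$, using a descending diagram. Across the $i$th corner, attach a narrow band that rises monotonically from the lower curve to $U_i$. The bands can be chosen with disjoint embedded projections that meet the shadow only along their attaching arcs.

Add the curves $U_i$ and perform the band sums in order. At the $i$th stage, the plane at height $i-1$ separates $U_i$ from the link constructed so far, and it meets the band in one arc. So this stage is a connected sum with an unknot. The final link is therefore $L$. The band sums create no crossings and change no multiplicities. ∎

### Proof of Theorem D

We may assume $m\ge n+1$. Put $h=\lfloor n/2\rfloor+1$, so that $2h-1\le m$. Take an $n$-diagram of $L$ with $c_n(L)$ crossings.

At each crossing, divide the $n$ strands into four consecutive blocks, possibly empty, whose sizes differ by at most one. Any two blocks together contain at most $h$ strands.

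Reverse the order of the four blocks by six exchanges of adjacent blocks, one for each pair. Realise each exchange by reversing all the strands of the two blocks at a single crossing. (No crossing is needed if fewer than two strands are involved.) Each block takes part in three exchanges, so its internal order is also reversed. The resulting shadow reverses all $n$ strands, and by Lemma 1 it can replace the original crossing.

Thus $L$ has a diagram with at most $6c_n(L)$ crossings, each of multiplicity at most $h$. Lemma 5 gives $c_m(L)\le6c_n(L)$.

For the lower bound on the constant, let $n\ge16$ be even. Theorem A gives $c_n(K_{n,1})=2$, while (3) gives
$$c_{n+1}(K_{n,1})\ge \frac{4(n-2)^2}{n^2}>3 .$$
Hence $c_{n+1}(K_{n,1})\ge4=2c_n(K_{n,1})$. ∎
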